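\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WCS}{WCS}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\title[Kirk's theorem and compact-valued mappings]{On the failure of Kirk's theorem\\
for compact-valued nonexpansive mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Banach space $X$ with weak normal structure, a weakly compact
convex set $C\subset X$ and a compact-valued nonexpansive self-mapping of $C$
without fixed points. Thus uniform convexity cannot be replaced by weak normal
structure in Lim's 1974 theorem. The space $X$ even satisfies Bynum's condition
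$\WCS(X)>1$ and has the Radon--Nikod\'ym property.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a subset of a real Banach space $X$, and let $\mathcal K(C)$ be the
family of its nonempty compact subsets with the Hausdorff metric $H$. A mapping
$T:C\to\mathcal K(C)$ is called nonexpansive if
\begin{equation*}
H(Tx,Ty)\leq\|x-y\|
\end{equation*}
for all $x,y\in C$, and $x$ is a fixed point of $T$ if $x\in Tx$. We say that
$X$ has the weak fixed point property for compact-valued mappings
($\mathcal K$-WFPP) if every such $T$ has a fixed point whenever $C$ is
nonempty, weakly compact and convex. For single-valued mappings this is the
usual weak fixed point property (WFPP).

In 1965 Kirk \cite{Ki} proved WFPP for spaces with weak normal structure, that
is, for spaces in which every weakly compact convex set $C$ of positive diameter
has a point $x$ with $\sup_{y\in C}\|x-y\|<\diam C$. The multivalued theory began
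soon afterwards with Markin \cite{Ma} and Nadler \cite{Na}. Lami Dozo \cite{La}
obtained $\mathcal K$-WFPP under Opial's condition, and Lim \cite{Li1} obtained it
for uniformly convex spaces. For mappings with compact convex values, fixed point
theorems are also known in spaces with compact asymptotic centers \cite{KiMa},
in nearly uniformly convex spaces \cite{DoLo}, in spaces with property (D)
\cite{DDKKP} and in uniformly smooth spaces \cite{DoGa1}. The single-valued
theory has recently gone much further. The preprint \cite{OAI} establishes WFPP
for all reflexive spaces, and its method has been extended to spaces with the
Radon--Nikod\'ym property \cite{Ta} and to spaces isomorphic to $c_0$ \cite{Ba}.

It is a long-standing problem whether Kirk's theorem itself extends to
multivalued mappings; see \cite{GoKi,Re,Xu} for the background and the survey
\cite{DoGa2}, which is devoted to this question. We answer it in the negative for
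the class of mappings in Lim's theorem. In Section 3 we construct a space which
fails $\mathcal K$-WFPP although it satisfies Bynum's condition $\WCS(X)>1$, a
uniform version of weak normal structure. Section 4 contains some consequences.
Our space is not reflexive and our mapping is not convex-valued, so the variants
of the problem with either of these additional hypotheses are not settled here.

One step of the construction resembles an idea of Wi\'snicki \cite[Lemmas 3.2 and 3.3]{Wi}. In a
direct sum with a strictly monotone norm, near equality in the triangle
inequality passes to the summands. Hence a nearly geodesic path whose length is
needed in the first summand can hardly move in the second. In \cite{Wi} this
confines a minimal invariant set to the first summand. We consider
paths in such a sum, $E\oplus_1\mathbb R^2$, and we make use of the length
which is left over when equality fails. A pursuer moves in $C$, an evader replies
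at the same speed, and $Tx$ consists of the possible positions of the evader when
the pursuer is at $x$. The norm of $E$ is chosen so that any gain of the pursuer
in $E$ leaves the evader spare length in $\mathbb R^2$; this is inequality
(\ref{spare}). There he preserves his advantage by Besicovitch's strategy from
the lion and man problem \cite{Lit} (see also \cite{BLW}). A different connection
between that game and fixed points is studied in \cite{LNP}.

\section{Preliminaries}

For a bounded sequence $(x_n)$ put
$\diam_a(x_n)=\lim_n\sup_{k,l\geq n}\|x_k-x_l\|$, and let $r_a(x_n)$ be the
infimum of $\limsup_n\|x_n-x\|$ over all $x$ in the closed convex hull of the
sequence. If $X$ fails the Schur property, Bynum's coefficient \cite{By} is
\begin{equation*}
\WCS(X)=\inf\frac{\diam_a(x_n)}{r_a(x_n)},
\end{equation*}
where $(x_n)$ runs over the weakly null sequences which are not norm null. By
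Mazur's theorem, $r_a(x_n)\leq\limsup_n\|x_n\|$ for these sequences. The
condition $\WCS(X)>1$ implies the generalized Gossez--Lami Dozo property (GGLD)
of \cite{Ji}, which requires that $\limsup_m\limsup_n\|x_n-x_m\|>1$ for every
weakly null sequence with $\|x_n\|\to1$. In turn, GGLD implies weak normal
structure (see \cite{SiSm}).

We write $|\cdot|$ for the Euclidean norm of $\mathbb R^2$ and $B$ for the closed
unit disc. All paths in this paper are continuous and piecewise affine with
finitely many pieces, and a dot denotes the right derivative.

We need a quantitative form of Besicovitch's strategy. Let
$c:[t_0,t_1]\to\mathbb R^2$ be a path, $v$ a step function with
$|\dot c|\leq v\leq1$, $p_0\in B$ and $0<\eta\leq1/2$. In the
\emph{$\eta$-strategy}, a point $d(t)$ starts at $p_0$ and moves with speed
$v(t)$ along a polygonal line $p_0,p_1,p_2,\dots$, where
\begin{equation*}
p_1=(1-\eta)p_0,\qquad p_{j+1}=p_j+\frac{\eta}{j}\,u_j\quad(j\geq1).
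\end{equation*}
The unit vector $u_j$ is selected, by some fixed rule, at the moment $t$ when $d$
arrives at $p_j$. It is orthogonal to $p_j$, and its sign is such that
$\langle u_j,p_j-c(t)\rangle\geq0$. We call $[p_j,p_{j+1}]$ the $j$th leg. For
$j\geq1$ we have $|p_j|^2\leq(1-\eta)^2+2\eta^2\leq1$, so $d$ stays in $B$. Since
the harmonic series diverges, only finitely many legs are used.

\begin{lemma}\label{disc}
For $0<\eta\leq1/2$ and $L>0$ there is a number $\gamma(\eta,L)>0$ with the
following property. If $d$ follows the $\eta$-strategy, $t_1-t_0\leq L$ and
$\int_{t_0}^{t_1}(v-|\dot c|)\,dt\geq2\eta$, then
$|d(t_1)-c(t_1)|\geq\gamma(\eta,L)$.
\end{lemma}

\begin{proof}
Choose $J$ with $\sum_{j=1}^J\eta/j>L$, so that only the legs $0,\dots,J$ can be
used. Put $\psi(x)=\sqrt{1+x^2}-1$. This function is increasing on $[0,\infty)$,
and $0<\psi(x)\leq x$ for $x>0$. During the $j$th leg, $j\geq1$, the Lipschitz
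function
\begin{equation*}
g_j=|p_{j+1}-c|-|p_{j+1}-d|
\end{equation*}
satisfies $g_j\leq|d-c|$ and $\dot g_j\geq v-|\dot c|\geq0$. At the beginning of
this leg the choice of $u_j$ gives
\begin{equation*}
g_j\geq\sqrt{(\eta/j)^2+|d-c|^2}-\eta/j\geq\psi(|d-c|)\geq0.
\end{equation*}

Leg $0$ has length at most $\eta$, so it contributes at most $\eta$ to the
integral of $v-|\dot c|$. Hence one of the legs $1,\dots,J$ contributes at least
$\eta/J$. At the end of that leg (or at $t_1$, if it is unfinished) we have
$|d-c|\geq\eta/J$. If $|d-c|\geq x$ at the beginning of a later leg, then
$|d-c|\geq\psi(x)$ throughout that leg. We may therefore take for
$\gamma(\eta,L)$ the value of the $J$th iterate of $\psi$ at $\eta/J$.
\end{proof}

\section{The Main Theorem}

We begin with the space. Let
\begin{equation*}
\Gamma=\{(i,n,k): i\in\mathbb Z/5\mathbb Z,\ n\geq1,\ 1\leq k\leq4^{n+3}\}.
\end{equation*}
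A point $a=(i,n,k)$ has \emph{sector} $\pi(a)=i$, \emph{level} $\lambda(a)=n$ and
\emph{weight} $w(a)=2^{-n}$. Each level contains finitely many points. We write
\begin{equation*}
a\to b\quad\text{if}\quad\pi(b)=\pi(a)+1\ \text{ and }\ \lambda(b)\leq\lambda(a)+1.
\end{equation*}
Consider three families of functions on $\Gamma$.
\begin{itemize}
\item $\mathcal F$ consists of all $f:\Gamma\to[-1,1]$ with
$\sum_a w(a)f(a)^2\leq10$.
\item $\mathcal F_1$ consists of all $f\in\mathcal F$ such that
$|f(a)-f(b)|\leq1$ whenever $a\to b$.
\item $\mathcal F_0$ consists of all $f:\Gamma\to\{-1,0,1\}$ such that
$\sum_a w(a)f(a)^2\leq5$, $f$ vanishes on at least one whole sector, and
$f(a)f(b)\geq0$ whenever $\pi(b)=\pi(a)+1$.
\end{itemize}
Then $\mathcal F_0\subset\mathcal F_1\subset\mathcal F$. Each family is symmetric
and is closed under multiplication by indicator functions. For a finitely
supported $x:\Gamma\to\mathbb R$, let $N_0(x)$, $N_1(x)$ and $N(x)$ be the
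suprema of $\langle f,x\rangle=\sum_af(a)x(a)$ over $\mathcal F_0$,
$\mathcal F_1$ and $\mathcal F$, respectively. The norm $N$ is a weighted
$\ell_1+\ell_2$ norm, of the kind familiar from Rosenthal's work \cite{Ro}. The
sign condition in $\mathcal F_0$ imitates the norm
$\max\{\|x^+\|_1,\|x^-\|_1\}$ used by Lim \cite{Li2}.

Let $E$ be the completion of the finitely supported functions under the norm
\begin{equation*}
\|x\|_E=\max\Big\{N_0(x),\ \frac9{10}N_1(x)+\frac1{20}N(x)\Big\}.
\end{equation*}
We have $N(x)/20\leq\|x\|_E\leq N(x)\leq\sum_a|x(a)|$. In particular, the unit
vectors $e_a$ form an unconditional basis of $E$, and $\ell_1(\Gamma)\subset E$.
Directly from the definitions,
\begin{equation}\label{basic}
\|e_b-e_a\|_E\leq1\ \text{ if }a\to b,\qquad
|\langle f,x\rangle|\leq\|x\|_E\ \text{ if }f\in\mathcal F_0.
\end{equation}
If $f,g\in\mathcal F$ have disjoint supports and $\alpha^2+\beta^2=1$, then
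$\alpha f+\beta g\in\mathcal F$. Consequently,
\begin{equation}\label{lower}
N(x+y)^2\geq N(x)^2+N(y)^2\quad\text{if }\supp x\cap\supp y=\emptyset.
\end{equation}
Now define
\begin{gather*}
M=\Big\{y\in\ell_1(\Gamma):0\leq y\leq w,\ \sum_ay(a)\leq1\Big\},\\
X=(E\oplus_1\mathbb R^2)\oplus_\infty(E\oplus_1\mathbb R^2),\qquad
C=(M\times B)\times(M\times B).
\end{gather*}

\begin{lemma}\label{space}
The set $C$ is convex and weakly compact, and $\WCS(X)\geq51/50$.
\end{lemma}

\begin{proof}
The set $M$ is a closed convex subset of the unit ball of the Hilbert space with
the norm $(\sum_ay(a)^2/w(a))^{1/2}$. By the Cauchy--Schwarz inequality, this
space is continuously included in $E$. Hence $M$ and $C$ are weakly compact. The
vectors $2^{-n}\sum_{k\leq2^n}e_{(0,n,k)}\in M$ have norm one and tend to zero
coordinatewise, hence weakly. So $X$ fails the Schur property.

Let $(u_n)$ be weakly null in $X$ and $\rho=\limsup_n\|u_n\|>0$. The planar
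coordinates of $u_n$ tend to zero. Thus, along a subsequence, one of the two
$E$-coordinates is a weakly null sequence $(x_n)$ with $\|x_n\|_E\to\rho$. It
suffices to show that $\diam_a(x_n)\geq51\rho/50$.

After passing to a subsequence and making a norm null perturbation, we may assume
that the $x_n$ are finitely supported and that
\begin{equation}\label{gaps}
\lambda(b)\geq\lambda(a)+2\quad\text{if }a\in\supp x_n,\ b\in\supp x_m,\ n<m.
\end{equation}
We may also assume that $N_0(x_n)\to\xi_0$, $N_1(x_n)\to\xi_1$ and
$N(x_n)\to\xi$. Choose $f_n\in\mathcal F_0$ with $\supp f_n\subset\supp x_n$ and
$\langle f_n,x_n\rangle=N_0(x_n)$. Along a further subsequence all $f_n$ vanish
on the same sector $i_0$, and $\langle f_{n,p},x_n\rangle$ converges for
$p=1,\dots,4$, where $f_{n,p}$ is the part of $f_n$ in the sector $i_0+p$. For
$n<m$ put
\begin{equation*}
g=g_{n,m}=\sum_{p=1}^4\Big(\frac{5-p}4f_{n,p}-\frac p4f_{m,p}\Big).
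\end{equation*}

Clearly $g\in\mathcal F$, and we claim that $g\in\mathcal F_1$. Let $a\to b$. We
may suppose that $g(a)g(b)\neq0$, so that $\pi(a)=i_0+p$ with $1\leq p\leq3$. If
$a$ and $b$ both lie in $\supp x_n$, or both in $\supp x_m$, then $g(a)$ and
$g(b)$ have the same sign. The case $a\in\supp x_n$, $b\in\supp x_m$ is excluded
by (\ref{gaps}). In the remaining case
\begin{equation*}
|g(a)|+|g(b)|=\frac p4+\frac{5-(p+1)}4=1.
\end{equation*}
This proves the claim.

As $m>n\to\infty$, we have $\langle g_{n,m},x_n-x_m\rangle\to5\xi_0/4$. Moreover,
$N_1(x_n-x_m)\geq N_1(x_n)$, since the supports are disjoint. Together with
(\ref{lower}), this gives
\begin{equation*}
\diam_a(x_n)\geq\frac9{10}\max\Big\{\frac54\xi_0,\ \xi_1\Big\}+\frac{\sqrt2}{20}\xi.
\end{equation*}
If $\rho=\xi_0$, the right-hand side is at least $9\rho/8$. Otherwise
$\rho=9\xi_1/10+\xi/20\leq\xi$, and the right-hand side is at least
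$\rho+(\sqrt2-1)\xi/20\geq51\rho/50$.
\end{proof}

We next describe how the evader moves in $M$. He carries a unit of mass around
the five sectors, always removing the oldest mass and putting it down in the next
sector. A \emph{track} consists of points $a_1,\dots,a_m\in\Gamma$, $m\geq2$, and
the numbers defined by
\begin{equation*}
s_0=0,\qquad r_j=\lfloor s_{j-1}\rfloor,\qquad
s_j=\min\{s_{j-1}+w(a_j),\ r_j+1\},
\end{equation*}
subject to the following conditions:
\begin{enumerate}
\item[(T1)] $a_1=(0,1,1)$, $a_2=(0,1,2)$, and $\pi(a_j)=r_j \bmod 5$ for all $j$;
\item[(T2)] $a_i\neq a_j$ if $i\neq j$ and $r_i=r_j$;
\item[(T3)] $\lambda(a_j)\leq\lambda(a_i)+1$ if $i<j$ and $r_i\geq r_j-2$.
\end{enumerate}
The points $a_j$ with $r_j=r$ form the $r$th \emph{round}. Their intervals
$I_j=[s_{j-1},s_j)$ lie in $[r,r+1)$ and have length $w(a_j)$, except that the
last one may be shorter. Thus a round has total weight at most $3/2$ and contains
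at most $2^n$ points of level $n$. By (T1) and (T3), all levels in the $r$th
round are at most $r+1$. Put
\begin{equation*}
A_j=\{a_i:i\leq j,\ r_i\geq r_j-2\},
\end{equation*}
and let $\varphi_j$ be the indicator function of $A_j$.

A \emph{configuration} is a track together with a \emph{pointer}
$s\in[s_{m-1},s_m]$, $s\geq1$. Its \emph{height} and its \emph{position} are
\begin{equation*}
h=\min_{a\in A_m}\lambda(a),\qquad z=\sum_{j=1}^m|I_j\cap[s-1,s]|\,e_{a_j},
\end{equation*}
where $|I|$ is the length of $I$. Only the rounds $r_m-1$ and $r_m$ contribute to
this sum. Hence
\begin{equation}\label{mass}
z\in M,\qquad\langle\varphi_m,z\rangle=1.
\end{equation}

\begin{lemma}\label{track}
For a fixed track, the position $z\in E$ is a $1$-Lipschitz function of the
pointer. Furthermore, if for $u\in E$ we put
\begin{equation*}
\sigma(u)=\max\big(\{0\}\cup\{-\langle\varphi_j,u\rangle:j\leq m,\ r_j\geq r_m-1\}\big),
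\end{equation*}
then
\begin{equation}\label{key}
\sigma(u)+\max\{0,\langle\varphi_m,u\rangle\}\leq\|u\|_E.
\end{equation}
\end{lemma}

\begin{proof}
If $s\in I_m$ and $s-1\in I_i$, the right derivative of $z$ with respect to $s$
is $e_{a_m}-e_{a_i}$. Here $r_i=r_m-1$, so $a_i\to a_m$, and (\ref{basic})
applies.

The left-hand side of (\ref{key}) equals $\langle f,u\rangle$, where $f$ is one
of $0$, $-\varphi_j$, $\varphi_m$, $\varphi_m-\varphi_j$ and $r_j\geq r_m-1$. It
is enough to check that $f\in\mathcal F_0$. The indicator function of a set
contained in three rounds belongs to $\mathcal F_0$. This leaves only
$f=\varphi_m-\varphi_j$ with $r_j=r_m-1$. In that case $f=1$ on a part of the
rounds $r_m-1$ and $r_m$, $f=-1$ on the round $r_m-3$ (if it exists), and $f=0$
elsewhere. The support of $f$ has weight at most $9/2$, and $f$ vanishes on the
sectors $r_m-2$ and $r_m-4$, which are the two neighbours of the sector $r_m-3$.
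Thus $f\in\mathcal F_0$.
\end{proof}

When the pointer reaches $s_m$, the track has to be continued. We define its
\emph{extension relative to} a given $y\in M$. Put
\begin{gather*}
r=\lfloor s_m\rfloor,\qquad A=\{a_i:i\leq m,\ r_i\geq r-2\}\subset A_m,\\
\mu=\min_{a\in A}\lambda(a),\qquad\delta=1-\sum_{a\in A}y(a)\in[0,1].
\end{gather*}
Let $n$ be the largest integer such that
\begin{equation}\label{level}
1\leq n\leq\mu+1\quad\text{and}\quad\delta\leq2^{1-n}.
\end{equation}
At least $4^{n+2}$ points of level $n$ in the sector $r\bmod5$ have not been used
in the $r$th round. Since $\sum_ay(a)\leq1$, we can take for $a_{m+1}$ the first
of them satisfying
\begin{equation}\label{fresh}
y(a_{m+1})\leq4^{-n-2}.
\end{equation}
The result is again a track, with $A_{m+1}=A\cup\{a_{m+1}\}$. The pointer and the
position do not change. We call the extension \emph{free} if $n=\mu+1$, and
\emph{blocked at level $n$} if $n\leq\mu$. After an extension blocked at level
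$n$ the height equals $n$. In this case $\delta>2^{-n}$ by the maximality of $n$,
and so
\begin{equation}\label{blocked}
1-\langle\varphi_{m+1},y\rangle\geq2^{-n}-4^{-n-2}.
\end{equation}

\begin{lemma}\label{height}
Suppose that a configuration of height $h$ is changed by moving the pointer
forward and by free extensions only. Then
\begin{enumerate}
\item[(i)] the height never decreases, and all new points have levels greater
than $h$;
\item[(ii)] the height increases whenever the pointer advances by more than $3$;
\item[(iii)] for each $n$, at most $2^{n+2}$ new points have level $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a free extension the height is $\mu$ and the new point has level $\mu+1$.
Since $A\subset A_m$, this gives (i). Suppose that the pointer moves from $s$ to
$s'>s+3$, and that the track then has $m'$ points. If $r_i\geq r_{m'}-2$, then
$s_{i-1}\geq s'-3>s$. Hence all points of $A_{m'}$ were added during this move,
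and (ii) follows from (i).

Immediately after a point of level $n$ is added, the height is $n-1$. By (ii),
the values of the pointer at all such additions lie in an interval of length $3$.
These points therefore belong to at most four rounds, which proves (iii).
\end{proof}

We can now specify the strategy of the evader. A \emph{pursuit} is a path
\begin{equation*}
P=(y^1,c^1,y^2,c^2):[0,L]\to C\quad\text{with }P(0)=0,\ \|\dot P\|\leq1.
\end{equation*}
Its \emph{reply} is the path $Q=(z^1,d^1,z^2,d^2):[0,L]\to C$, where $z^\nu$ is
the position of a configuration attached to the index $\nu\in\{1,2\}$. At each
moment one index is called the \emph{guard} and the other the \emph{runner}. The
guard will keep the pursuer at a distance, while the runner climbs to higher
levels. The rules are as follows.

\begin{enumerate}
\item[(R1)] Initially both tracks are $(a_1,a_2)$, both pointers equal $1$, and
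$d^1=d^2=0$.
\item[(R2)] Whenever the pointer of $\nu$ is at the end of its track, the track is
extended relative to the current value of $y^\nu$. If this happens for both
indices at once, $\nu=1$ is treated first. If the extension is blocked at level
$k$, then $\nu$ becomes (or remains) the guard, and $d^\nu$ starts the
$2^{-k-3}$-strategy against $c^\nu$ afresh from its current location.
\item[(R3)] The pointer of the runner moves with speed $1$, and its point $d^\nu$
is at rest.
\item[(R4)] The pointer of the guard moves with speed $\sigma(\dot y^\nu)$,
computed for its current track. Its point $d^\nu$ follows the current strategy
with speed $v=1-\sigma(\dot y^\nu)$.
\end{enumerate}

At time $0$ both tracks are extended, and both extensions are blocked because
$\delta=1$. So the roles are defined from the start. By the configuration at time
$t$ we always mean the one obtained after all extensions made at that time. Since
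$\|\dot y^\nu\|_E+|\dot c^\nu|\leq1$, inequality (\ref{key}) gives for the guard
\begin{equation}\label{spare}
v-|\dot c^\nu|\geq\|\dot y^\nu\|_E-\sigma(\dot y^\nu)
\geq\max\{0,\langle\varphi_m,\dot y^\nu\rangle\}.
\end{equation}
In particular $|\dot c^\nu|\leq v\leq1$, as required in Section 2.

The pointers never exceed $L+1$, and the levels in the $r$th round are at most
$r+1$. Hence only finitely many extensions occur. Between extensions and corners
of $P$ all speeds are constant. Thus the rules define a path $Q$ on the whole of
$[0,L]$, and $Q(t)$ depends only on the restriction of $P$ to $[0,t]$. For each
$\nu$ the speeds of the pointer and of $d^\nu$ add up to $1$, so Lemma
\ref{track} yields
\begin{equation}\label{speed}
\|Q(t)-Q(t')\|\leq|t-t'|.
\end{equation}

For $y\in M$ and an integer $q\geq1$ write
$\tau_q(y)=\sum_{\lambda(a)\geq q}y(a)$. The next lemma is responsible for the
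compactness of the values of our mapping.

\begin{lemma}\label{tails}
For every pursuit, every time $t$, $\nu\in\{1,2\}$ and $q\geq1$,
\begin{equation*}
\tau_{q+1}(z^\nu(t))\leq\tau_q(y^\nu(t))+3\cdot2^{-q}.
\end{equation*}
\end{lemma}

\begin{proof}
We omit the index $\nu$ and first show that at all times
\begin{equation}\label{support}
s_j-s+1\leq\langle\varphi_j,y\rangle+3w(a_j)\qquad(1\leq j\leq m).
\end{equation}
In the initial configuration the left-hand side is at most $1$, while
$3w(a_j)=3/2$. An extension does not affect the inequalities already present, and
(\ref{level}) gives the new one:
\begin{equation*}
s_{m+1}-s+1\leq w(a_{m+1})+1\leq1-\delta+3w(a_{m+1})
\leq\langle\varphi_{m+1},y\rangle+3w(a_{m+1}).
\end{equation*}
Between extensions the pointer moves with speed at least $\sigma(\dot y)$; for the
runner this follows from (\ref{key}). Hence $s+\langle\varphi_j,y\rangle$ does not
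decrease if $r_j\geq r_m-1$. If $r_j\leq r_m-2$, then $s_j\leq s-1$ and
(\ref{support}) is trivial. This proves (\ref{support}).

If the track has no point of level greater than $q$, then $\tau_{q+1}(z)=0$.
Otherwise let $j$ be the last index with $\lambda(a_j)>q$. Then
$\tau_{q+1}(z)\leq\max\{0,s_j-s+1\}$. By (T3), all points of $A_j$ have level at
least $q$, so $\langle\varphi_j,y\rangle\leq\tau_q(y)$. It remains to apply
(\ref{support}).
\end{proof}

We also need to know that the pursuer cannot come close to the evader at low
levels.

\begin{lemma}\label{escape}
For every $q\geq1$ there is $\varepsilon_q>0$ such that, for every pursuit,
$\|Q(t)-P(t)\|\geq\varepsilon_q$ whenever both configurations have height at most
$q$ at time $t$.
\end{lemma}

\begin{proof}
Consider the last blocked extension made up to time $t$, and suppose that it
occurred at time $t_0$ and at level $k$. From then on the roles have not changed
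and all extensions have been free. Lemma \ref{height}(i), applied to the guard,
gives $k\leq q$. The pointer of the runner has advanced by $t-t_0$, so
$t-t_0\leq4q$ by Lemma \ref{height}(ii).

In the rest of the proof $y,c,z,d$ and the track are those of the guard. Put
\begin{equation*}
D=1-\langle\varphi_m,y\rangle,\qquad S=\int_{t_0}^t(v-|\dot c|),
\end{equation*}
where $m$ is the current number of points of the track. By (\ref{blocked}),
$D(t_0)\geq2^{-k}-4^{-k-2}$. Between extensions $\dot D\geq-(v-|\dot c|)$ by
(\ref{spare}). Since $A\subset A_m$ and $y\geq0$, inequality (\ref{fresh}) shows
that adding a point of level $n$ decreases $D$ by at most $4^{-n-2}$. Hence, by
Lemma \ref{height}(i) and (iii),
\begin{equation*}
D(t)\geq2^{-k}-4^{-k-2}-\sum_{n>k}2^{n+2}4^{-n-2}-S\geq2^{-k-1}-S.
\end{equation*}
If $S<2^{-k-2}$, then (\ref{basic}) and (\ref{mass}) give
\begin{equation*}
\|z(t)-y(t)\|_E\geq\langle\varphi_m,z(t)-y(t)\rangle=D(t)\geq2^{-k-2}.
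\end{equation*}
If $S\geq2^{-k-2}$, then $|d(t)-c(t)|\geq\gamma(2^{-k-3},4q)$ by Lemma
\ref{disc}. Thus we can take
\begin{equation*}
\varepsilon_q=\min_{1\leq k\leq q}\min\{2^{-k-2},\ \gamma(2^{-k-3},4q)\}.\qedhere
\end{equation*}
\end{proof}

These lemmas yield our main result.

\begin{theorem}\label{main}
There exist a separable Banach space $X$ with $\WCS(X)>1$, a nonempty weakly
compact convex set $C\subset X$ and a nonexpansive mapping
$T:C\to\mathcal K(C)$ without a fixed point.
\end{theorem}

\begin{proof}
Let $X$ and $C$ be as in Lemma \ref{space}. For $x\in C$, let $R(x)\subset C$ be
the set of endpoints of the replies to all pursuits which end at $x$. It is
nonempty, since $C$ is convex and contains $0$. Define $Tx=\cl R(x)$, the closure
being taken in norm.

Let $x,x'\in C$. A pursuit ending at $x$ can be continued along the segment
$[x,x']$ for the time $\|x-x'\|$. Its reply is then a continuation of the old
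reply. By (\ref{speed}), every point of $R(x)$ lies within $\|x-x'\|$ of a point
of $R(x')$. By symmetry, $H(Tx,Tx')\leq\|x-x'\|$.

Now fix $x=(y^1,c^1,y^2,c^2)\in C$ and note that $\tau_q(y^\nu)\to0$ as
$q\to\infty$. By Lemma \ref{tails}, $\tau_q(z^\nu)\to0$ uniformly for
$(z^1,d^1,z^2,d^2)\in R(x)$. Each level is finite, so these vectors $z^\nu$ form a
relatively compact subset of $\ell_1(\Gamma)$, and hence of $E$. Therefore $Tx$
is compact.

Finally, choose $q$ such that $\tau_q(y^\nu)\leq1/2$ for $\nu=1,2$. Let
$u=(z^1,d^1,z^2,d^2)$ be the endpoint of the reply to a pursuit ending at $x$. If
both final configurations have height at most $q$, then
$\|u-x\|\geq\varepsilon_q$ by Lemma \ref{escape}. If the configuration of $\nu$
has height greater than $q$, then
\begin{equation*}
\|u-x\|\geq\langle\varphi_m,z^\nu-y^\nu\rangle\geq1-\tau_q(y^\nu)\geq\frac12.
\end{equation*}
Consequently $\dist(x,Tx)\geq\min\{\varepsilon_q,1/2\}>0$, and $x\notin Tx$.
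\end{proof}

\section{Consequences}

Throughout this section $X$ and $C$ are the space and the set constructed above.
The implications recalled in Section 2 give the following.

\begin{corollary}
None of Bynum's condition, the GGLD property and weak normal structure implies
$\mathcal K$-WFPP. In particular, a weakly compact convex set with normal
structure may admit a compact-valued nonexpansive self-mapping without fixed
points.
\end{corollary}

By Kirk's theorem, every nonempty closed convex subset of $C$ has the fixed point
property for single-valued nonexpansive mappings. This contrast persists in
direct sums. Wi\'snicki \cite[Theorem 3.4]{Wi} proved that the direct sum of a
space with WFPP and a space with GGLD has WFPP for every strictly monotone norm.
Such a sum contains a multiple of the norm of each summand, so we obtain the next
result.

\begin{corollary}
Let $Y$ be any Banach space with WFPP. Then every direct sum of $Y$ and $X$ with a
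strictly monotone norm has WFPP but fails $\mathcal K$-WFPP.
\end{corollary}

The example also limits the multivalued extensions of the recent theorem that
spaces with the Radon--Nikod\'ym property have WFPP (\cite[Theorem 1.1]{Ta}, as
quoted in \cite[Section 6]{Ba}).

\begin{corollary}
There is a Banach space with an unconditional basis, the Radon--Nikod\'ym property
and Bynum's condition which fails $\mathcal K$-WFPP.
\end{corollary}

\begin{proof}
By (\ref{lower}), $N(\sum_jx_j)^2\geq\sum_jN(x_j)^2$ for every finite family of
disjointly supported vectors. Hence the unconditional basis $(e_a)$ of $E$ is
boundedly complete. It follows that $X$ has a boundedly complete unconditional
basis. Such a space is isomorphic to a separable dual space, and so it has the
Radon--Nikod\'ym property.
\end{proof}

\end{document}
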